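\documentclass[prd,nofootinbib,reprint,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\Mpl}{M_{\rm Pl}}

\begin{document}

\title{Strong and Slow First-Order Phase Transition without Fine-Tuning\\ in a Pseudo-Nambu-Goldstone Boson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong and slow first-order phase transition along a pseudo-Nambu-Goldstone boson (pNGB) direction was recently obtained by adjusting one coefficient to $1\%$ of its one-loop correction, or $0.05\%$ of its value. We construct a pNGB model that needs no such adjustment. The leading symmetry breaking is cubic in the fields, so the latent heat is of first order in the breaking and the mass at the false vacuum is of second order. The transition takes place at zero temperature and is triggered by a redshifting condensate. Collective symmetry breaking lets the condensate enter the bounce action only through a logarithm. The nucleation rate then grows as a power of the scale factor, with $\beta/H\simeq15.6\,r^2$, where $r$ is a ratio of two cubic couplings. No mass scale appears in this result. In a TeV-scale benchmark with $r=1$, the transition completes with $10\leq\alpha\lesssim10^7$ over an interval of the mass parameter that is seven times its one-loop coefficient, or $14\%$ of its value. The transition parameters are derived analytically, and the gravitational-wave (GW) signal is estimated.
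\end{abstract}

\maketitle

\section{Introduction}

A first-order phase transition in the early Universe leaves behind a stochastic background of gravitational waves (GWs), as reviewed in Refs.~\cite{Athron,Caprini}. The background is loudest when the latent heat dominates the energy density, $\alpha\gg1$, and when the nucleation rate $\Gamma\propto e^{-S}$ grows slowly, so that $\beta\equiv d\ln\Gamma/dt$ is not far above the Hubble rate $H$. The second condition is the harder one. Bubbles appear when $S\sim10^2$, so an action that changes by a factor of order one per $e$-fold gives $\beta/H\gtrsim10^2$. Reaching $\beta/H\sim10$ calls for either a structural reason or a tuning. In the Abelian Higgs model, for instance, the transitions that LISA could detect are also the least natural ones~\cite{Bernardo}.

Approximate scale invariance is one structural reason, because it makes $S$ depend logarithmically on the temperature. At weak coupling~\cite{Witten,Iso,Levi} it requires a small scalar mass that no symmetry protects, and at strong coupling~\cite{Creminelli,Konstandin} the tunneling is difficult to compute. Another approach lets a second field trigger tunneling at zero temperature~\cite{Linde90,AdamsFreese,FreeseWinkler,Casey}. A slowly rolling trigger can give a small $\beta/H$ if its mass is matched to the Hubble rate. A trigger that redshifts away can do so if the late-time action lies just below the value needed for percolation. Most recently, Nakai, Tanaka and Wang~\cite{NTW} obtained a thermal transition along a pseudo-Nambu-Goldstone boson (pNGB) direction, with a potential protected by collective symmetry breaking~\cite{LH}. Their model is weakly coupled and radiatively stable. To make the transition slow, however, a tree-level coefficient $A\simeq-0.2f^4$ must cancel a loop-induced curvature, where $f$ is the decay constant. The required accuracy in $A/f^4$ is $\mathcal O(10^{-4})$.

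In this paper we remove that tuning and keep both weak coupling and radiative stability. There are two ingredients. First, the leading explicit breaking is a cubic harmonic on the pNGB manifold.\footnote{That a single harmonic keeps its shape under radiative corrections was used in Ref.~\cite{Gegenbauer}. Thermal transitions in such potentials were studied in Ref.~\cite{Phases}.} A selection rule forbids curvature at the false vacuum at first order in this breaking, so flatness needs no cancellation at that order. Second, a redshifting condensate sets the mass of a complex scalar $\sigma$, which couples to the tunneling field through a traceless mass splitting as in Ref.~\cite{NTW}. The $\sigma$ loop depends on this mass logarithmically, as is familiar from supersymmetric hybrid inflation~\cite{DSS}. Together, the two ingredients make the bounce action linear in the number of $e$-folds, with a slope from which the size of the symmetry breaking cancels:
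\begin{equation}
\frac{\beta}{H}\simeq\frac{3s_4}{4\pi^2}\,r^2\simeq15.6\,r^2 .
\label{eq:main}
\end{equation}
Here $s_4\simeq205$ is the bounce action of the unit cubic potential and $r$ is a ratio of two couplings of the same type. We know of no earlier radiatively stable, weakly coupled model in which a small $\beta/H$ is fixed in this way, independently of the mass parameters and of the Planck scale.

We compute the nucleation rate, the completion condition and the bubble separation in closed form. The numbers quoted follow from these formulas and from published constants. Compared with Ref.~\cite{NTW}, the model has additional fields and a different history, since the pNGB sector is cold before the transition.

Sec.~\ref{sec:model} defines the model and derives its nucleation rate. Sec.~\ref{sec:results} gives the transition parameters and the GW signal. Sec.~\ref{sec:tuning} establishes radiative stability and measures the tuning, and Sec.~\ref{sec:conclusion} concludes.

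\section{The Model}
\label{sec:model}

We take the pNGBs of $SO(5)/SO(4)$, described by a unit five-vector $n$, and a complex scalar $\chi$:
\begin{equation}
\mathcal L=\frac{f^2}{2}(\partial_\mu n)^2+|\partial_\mu\chi|^2-V_0 .
\end{equation}
The cutoff is $\Lambda=4\pi f$, as in Ref.~\cite{NTW}. The fields
\begin{equation}
\Phi=\frac{f}{\sqrt2}(n_1+in_2),\qquad \sigma=\frac{f}{\sqrt2}(n_3+in_4)
\end{equation}
are canonically normalized near the pole $n_5=1$, which will be the false vacuum. The tree-level potential is
\begin{align}
V_0={}&-\frac{\sqrt2\,\kappa}{3}\left(\Phi^3+3r\,\Phi\sigma^2+{\rm h.c.}\right)+m_0^2|\Phi|^2\nonumber\\
&+\left(\mu_\sigma^2+g^2|\chi|^2\right)|\sigma|^2+m_\chi^2|\chi|^2 ,
\label{eq:V0}
\end{align}
plus a constant that sets the true vacuum energy to zero. It is invariant under $Z_3:(\Phi,\sigma)\to e^{2\pi i/3}(\Phi,\sigma)$, under $\sigma\to-\sigma$ and $n_5\to-n_5$, and under phase rotations of $\chi$. These symmetries allow no other terms of up to third order in the fields. Rephasing makes $\kappa$ and $r$ positive.

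We take $r$ of order one and the explicit breaking weak, $\epsilon\equiv\kappa/f\ll1$. Each mass parameter is given the size that loops generate (see Sec.~\ref{sec:tuning}):
\begin{equation}
m_0^2,\ \mu_\sigma^2=\mathcal O(\kappa^2),\qquad m_\chi^2=\eta\,g^2f^2,\quad\eta=\mathcal O(1).
\label{eq:sizes}
\end{equation}
The coupling $g$ need only satisfy $H\ll m_\chi\ll\kappa$.

The cubic terms fix the latent heat. With $\Phi=\phi e^{i\theta}/\sqrt2$ and $\sigma=s e^{i\psi}/\sqrt2$, they read
\begin{equation}
V_3=-\frac{\kappa}{3}\left[\phi^3\cos3\theta+3r\phi s^2\cos(\theta+2\psi)\right],
\label{eq:V3}
\end{equation}
where $\phi^2+s^2\leq f^2$. At the minimum both cosines equal one and $\phi^2+s^2=f^2$. It remains to maximize $z^3+3rz(1-z^2)$ over $z=\phi/f\in[0,1]$. For $r>1/2$ the maximum is at $z^2=r/(3r-1)$, and
\begin{equation}
\Delta V=\frac{\zeta}{3}\,\kappa f^3,\qquad\zeta=\frac{2r^{3/2}}{\sqrt{3r-1}} .
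\label{eq:DV}
\end{equation}

Before the transition, we take $\Phi$ and $\sigma$ to be in their ground state at the pole, and $\chi$ to be a homogeneous condensate with nonzero charge. Sec.~\ref{sec:tuning} discusses how this state can arise. For $m_\chi\gg H$ the condensate is $\chi=a^{-3/2}(\chi_+e^{-im_\chi t}+\chi_-e^{im_\chi t})$, with $a$ the scale factor. Hence
\begin{equation}
g^2|\chi|^2=\bar M^2\left[1+q\cos(2m_\chi t+\delta)\right],\quad\bar M^2\propto a^{-3}.
\label{eq:clock}
\end{equation}
The constant $q=2|\chi_+\chi_-|/(|\chi_+|^2+|\chi_-|^2)$ is below one because the charge is nonzero. The energy density is
\begin{equation}
\rho_\chi=2m_\chi^2\bar M^2/g^2=2\eta f^2\bar M^2 .
\label{eq:rho}
\end{equation}
We write $M^2\equiv\mu_\sigma^2+g^2|\chi|^2$ and work in the range $\kappa\ll M\ll\Lambda$. The bounce will have size $\sim1/\kappa$ and field values $\sim\kappa$. It therefore sees a constant $M$, and the curvature of the sphere affects it only at $\mathcal O(\epsilon^2)$. Gravitational corrections are suppressed by $H^2/\kappa^2$.

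We now integrate out $\sigma$. Its coupling to $\Phi$ has the form $c\,\sigma^2+{\rm h.c.}$ with $c=-\sqrt2\,r\kappa\Phi$, so its mass eigenvalues are $m_\pm^2=M^2\pm2|c|$. Odd powers of $|c|$ cancel in the $\overline{\rm MS}$ one-loop potential~\cite{CW}:
\begin{align}
&\sum_\pm\frac{m_\pm^4}{64\pi^2}\left[\ln\frac{m_\pm^2}{\mu^2}-\frac32\right]
=\frac{M^4}{32\pi^2}\left[\ln\frac{M^2}{\mu^2}-\frac32\right]\nonumber\\
&\qquad\qquad+\frac{|c|^2}{8\pi^2}\ln\frac{M^2}{\mu^2}-\frac{|c|^4}{24\pi^2M^4}+\cdots .
\label{eq:CW}
\end{align}
The second term is a mass for $\Phi$. The later terms and the momentum dependence of the loop are suppressed by powers of $\kappa^2/M^2$ on the bounce. The low-energy potential is thus
\begin{equation}
V=m^2(\mu)|\Phi|^2-\frac{\sqrt2\,\kappa}{3}\left(\Phi^3+{\rm h.c.}\right).
\label{eq:Vlow}
\end{equation}

The fluctuations of $\Phi$ itself have the same mass splitting with $r$ replaced by one. Scale independence of the potential then gives $dm_0^2/d\ln\mu^2=(1+r^2)\kappa^2/4\pi^2$. Defining $m_\Lambda^2\equiv m_0^2(\Lambda)$ and adding the threshold in Eq.~\eqref{eq:CW}, we find
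\begin{equation}
m^2(\mu)=m_\Lambda^2+\frac{\kappa^2}{4\pi^2}\left[\ln\frac{\mu^2}{\Lambda^2}+r^2\ln\frac{M^2}{\Lambda^2}\right].
\label{eq:m2}
\end{equation}
These logarithms are large, but they need no resummation. A graph with $N_e$ external legs and $N_v$ cubic vertices has degree of divergence $4-N_e-N_v$, and $Z_3$ forbids tadpoles. Apart from the vacuum energy, the one-loop self-energies are therefore the only primitive divergences of the cubic theory. We define $m$ by $m^2=m^2(\mu=m)$.

Before using Eq.~\eqref{eq:Vlow}, we check that no bounce with $\sigma\neq0$ competes. Write the Euclidean action of the two fields as a gradient part plus a potential part, $S=K+U$. A bounce is stationary under dilatations, so $2K+4U=0$ and
\begin{equation}
S=\frac K2=\frac{K^2}{4|U|},\qquad \|\partial\phi\|_2^2\leq2K=4S .
\label{eq:virial}
\end{equation}
Multiplying the $\sigma$ equation by $\sigma^*$ and integrating gives
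\begin{equation}
N\equiv\int d^4x\left(|\partial\sigma|^2+M^2|\sigma|^2\right)\leq2r\kappa\int d^4x\,\phi|\sigma|^2 .
\end{equation}
We use H\"older's inequality and the four-dimensional Sobolev inequality $\|u\|_4^2\leq C_S\|\partial u\|_2^2$, with $C_S=\sqrt6/8\pi$~\cite{Talenti}:
\begin{align}
\int d^4x\,\phi|\sigma|^2&\leq\|\phi\|_4\|\sigma\|_4\|\sigma\|_2\nonumber\\
&\leq C_S\|\partial\phi\|_2\|\partial\sigma\|_2\|\sigma\|_2\leq C_S\sqrt S\,\frac NM .
\end{align}
If $\sigma\neq0$ then $N>0$, and the last two equations require
\begin{equation}
S\geq\frac{8\pi^2}{3}\,\frac{M^2}{r^2\kappa^2}.
\end{equation}
For $M\geq10\kappa$ this exceeds $2600/r^2$, so such bounces are irrelevant.

Among bounces with $\sigma=0$, replacing $\Phi$ by $|\Phi|$ increases neither $K$ nor the negative quantity $U$. It therefore does not increase $K^2/4|U|$. For one real field with our potential, the minimum of this ratio over configurations with $U<0$ is attained by the $O(4)$-symmetric bounce~\cite{CGM}. By Eq.~\eqref{eq:virial}, the dominant bounces thus run along the three rays $\cos3\theta=1$, where $V=m^2\phi^2/2-\kappa\phi^3/3$. The substitution $\phi=(m^2/\kappa)u(mx)$ gives
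\begin{equation}
S=s_4\frac{m^2}{\kappa^2},\qquad s_4\simeq205 ,
\label{eq:S}
\end{equation}
where $s_4$ is the known bounce action for $u^2/2-u^3/3$~\cite{Linde83,Adams}.\footnote{In the notation of Eq.~(3.2) of Ref.~\cite{Casey}, $s_4=9\pi^2A_1/24$ with $A_1=55.328$.}

The same substitution shows that $1/S$ counts loops, and that no other dimensionless parameter remains when $\mu=m$. The nucleation rate per unit volume~\cite{Coleman} is consequently
\begin{equation}
\Gamma=C\,m^4\left(\frac{S}{2\pi}\right)^2e^{-S}\left[1+\frac{c_1}{S}+\cdots\right],
\label{eq:Gamma}
\end{equation}
with $C$ and $c_1$ pure numbers. We do not evaluate them. They shift the time of the transition, but at leading order they affect neither $\beta/H$ nor the width of the allowed parameter range.

\section{Analytic results}
\label{sec:results}

We first find how the rate grows with time, and from it the completion condition, the bubble separation and the strength. We then estimate the GW signal.

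\subsection{Phase transition parameters}

Let $k\equiv s_4/4\pi^2\simeq5.19$. Equations~\eqref{eq:m2} and \eqref{eq:S} combine into
\begin{equation}
S-k\ln S=kr^2\ln M^2+{\rm const},
\label{eq:Slog}
\end{equation}
where we use the weakly coupled branch $S\gg k$. From Eq.~\eqref{eq:Gamma}, $d\ln\Gamma/dS=-1+4/S+\mathcal O(S^{-2})$. Since $M^2\propto a^{-3}$ up to the term $\mu_\sigma^2$, we obtain
\begin{align}
b\equiv\frac\beta H&=3kr^2\,\frac{1-4/S}{1-k/S}\left[1+\mathcal O\!\left(\frac1{S^2},\frac{\kappa^2}{M^2},\frac{M^2}{\Lambda^2}\right)\right]\nonumber\\
&\simeq15.6\,r^2\left(1+\frac{1.2}{S}\right).
\label{eq:b}
\end{align}
This is Eq.~\eqref{eq:main} with its first correction. The coupling $\kappa$ has canceled between the loop and the bounce. The correction is $2\%$ in the benchmark below, so from now on we take $b=3kr^2$ and $\Gamma\propto a^b$.

For $q\neq0$ the rate also oscillates, on a time scale much shorter than $1/\beta$. Averaging multiplies it by the mean of $[1+q\cos(2m_\chi t+\delta)]^{-b/3}$. This factor is constant and leaves $b$ unchanged. We quote numbers for $q=0$.

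We define the strength as the latent heat divided by the ambient energy density,
\begin{equation}
\alpha\equiv\frac{\Delta V}{\rho_\chi}=\frac{\zeta\kappa f}{6\eta\bar M^2}\propto a^3 .
\label{eq:alpha}
\end{equation}
Any radiation is assumed to be subdominant to $\rho_\chi$ and decoupled from the pNGBs. Normalizing to radiation alone, as in Ref.~\cite{NTW}, would give a larger value. The term $M^2|\sigma|^2$ changes the pressure on a wall by at most $M^2f^2/2=\mathcal O(\Delta V/\alpha)$. For $\alpha\gg1$ the walls therefore run away, and we set $v_w=1$.

The fraction of space still in the false vacuum is $e^{-I}$, where~\cite{TWW}
\begin{equation}
I(t)=\frac{4\pi}{3}\int^tdt'\,\Gamma(t')\,a^3(t')\left[\int_{t'}^t\frac{dt''}{a(t'')}\right]^3 .
\end{equation}
With $x=a(t')/a(t)$ and $\Gamma\propto a^b$ this becomes
\begin{align}
I&=\frac{4\pi\Gamma}{3H^4}\int_0^1\frac{x^{b+2}\,dx}{E(x)}\left[\int_x^1\frac{dx'}{x'^2E(x')}\right]^3,\label{eq:I}\\
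E^2(x)&\equiv\frac{H^2(t')}{H^2(t)}=1+\frac{x^{-3}-1}{1+\alpha}.
\end{align}
The integrand is bounded by $x^{b-1}$, so the early epoch in which the power law fails is unimportant.

As in Ref.~\cite{NTW}, we define percolation by $I_p=0.34$ and demand that the physical volume of false vacuum be shrinking at that time~\cite{TWW,ELN}:
\begin{equation}
{\rm CR}\equiv\left.\frac{dI}{d\ln a}\right|_{I=I_p}>3 .
\end{equation}
As the Universe expands, $H$ decreases, and so does $E(x)$ at fixed $x$. Every factor in Eq.~\eqref{eq:I} therefore grows, and $d\ln I/d\ln a\geq b$. It follows that ${\rm CR}\geq0.34\,b$. The transition completes whenever
\begin{equation}
r\geq0.76 .
\end{equation}

For $\alpha\gg1$ we may set $E=1$. The relative error is $\mathcal O(1/\alpha)$ for $b>3$, because $E(x')\leq E(x)$ and $1\geq E^{-4}\geq1-2x^{-3}/\alpha$. The integral is then a beta function, as for an exponential rate in de Sitter space~\cite{TWW}:
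\begin{equation}
I=\frac{8\pi\,\Gamma/H^4}{b(b+1)(b+2)(b+3)} .
\label{eq:IdS}
\end{equation}

The bubble density is $n_B=\int dt'\,x^3\,\Gamma e^{-I}$. We change variable to $I$, using $x=(I/I_p)^{1/b}$ and $\Gamma dt'=H^3(b+1)(b+2)(b+3)\,dI/8\pi$. The effective inverse duration used in Ref.~\cite{NTW}, $\beta_{\rm eff}\equiv(8\pi n_B)^{1/3}$, then satisfies
\begin{align}
\left(\frac{\beta_{\rm eff}}{H}\right)^3={}&(b+1)(b+2)(b+3)\nonumber\\
&\times I_p\sum_{j=0}^\infty\frac{(-I_p)^j}{j!\,(j+1+3/b)} .
\label{eq:beff}
\end{align}
It depends only on $r$. Table~\ref{tab} shows that the transition is slow and completes for values of $r$ around one.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$r$ & $\beta/H$ & CR & $\beta_{\rm eff}/H$ & $h^2\Omega_{\rm peak}$ & $f_{\rm peak}$ [mHz]\\ \hline
0.8 & 10.0 & 3.4 & 7.2 & $1.6\times10^{-8}$ & 0.14\\
1.0 & 15.6 & 5.3 & 10.9 & $6.9\times10^{-9}$ & 0.22\\
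1.2 & 22.4 & 7.6 & 15.4 & $3.5\times10^{-9}$ & 0.32
\end{tabular}
\end{ruledtabular}
\caption{Leading-order transition parameters and estimated GW peak for $\alpha\gg1$. The last column uses $f=10^6\GeV$ and $\epsilon=10^{-10}$.}
\label{tab}
\end{table}

The mass parameter $m_\Lambda^2$ decides only when the transition happens. Setting $I=I_p$ in Eqs.~\eqref{eq:Gamma} and \eqref{eq:IdS}, with $H^2=\Delta V/3\Mpl^2$, fixes the action $S_p$ and the mass $m_p^2=\kappa^2S_p/s_4$ independently of $m_\Lambda^2$. Equation~\eqref{eq:m2} then determines the $\sigma$ mass $M_p$ at percolation:
\begin{equation}
\frac{m_\Lambda^2}{\kappa^2}=\frac{S_p}{s_4}+\frac1{4\pi^2}\left[\ln\frac{\Lambda^2}{m_p^2}+r^2\ln\frac{\Lambda^2}{M_p^2}\right].
\label{eq:mL}
\end{equation}
We require $\alpha\geq10$ for a strong transition and $M_p\geq10\kappa$ for our expansion. By Eq.~\eqref{eq:alpha}, this means $10\leq\alpha\leq\zeta/600\eta\epsilon$. Since $M_p^2\propto1/\alpha$, the allowed values of $m_\Lambda^2$ fill an interval of width
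\begin{equation}
\Delta m_\Lambda^2=\frac{r^2\kappa^2}{4\pi^2}\,W,\qquad W\equiv\ln\frac{\zeta}{6000\,\eta\,\epsilon}.
\label{eq:width}
\end{equation}
For $q\neq0$, $W$ is reduced by $-\ln(1-q)$. Weakening the symmetry breaking widens this interval and raises the largest attainable $\alpha$.

Our benchmark is
\begin{equation}
f=10^6\GeV,\quad\epsilon=10^{-10},\quad g=10^{-12},\quad r=\eta=1 .
\label{eq:bench}
\end{equation}
It has $\Delta V=4.7\times10^{13}\GeV^4$ and $S_p\simeq67+\ln C$. For $C=1$ the loop parameter is $k/S_p\simeq0.08$. The scales $H=1.6\times10^{-12}\GeV$, $m_\chi=10^{-6}\GeV$ and $m_p=5.7\times10^{-5}\GeV$ are ordered as assumed. We find $W=14.7$, and
\begin{equation}
2.46\leq\frac{m_\Lambda^2}{\kappa^2}\leq2.83
\label{eq:interval}
\end{equation}
corresponds to $10\leq\alpha\leq2.4\times10^7$. Changing $\ln C$ by $10$ moves both ends by about $0.05$ and leaves the width unchanged.

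\subsection{GW signal}

For $\alpha\gg1$, the template of Ref.~\cite{Caprini} peaks at
\begin{align}
h^2\Omega_{\rm peak}&\simeq8.2\times10^{-7}\left(\frac{\alpha}{1+\alpha}\right)^2\left(\frac{H}{\beta_{\rm eff}}\right)^2,\\
f_{\rm peak}&\simeq1.8\times10^{-6}\,{\rm Hz}\ \frac{\beta_{\rm eff}}{H}\,\frac{T_*}{100\GeV}.
\end{align}
Here $T_*$ is the reheating temperature, we have set $g_*=100$, and we use $\beta_{\rm eff}$ in place of $\beta$ as Ref.~\cite{NTW} does. The benchmark has $T_*\simeq1.1\,{\rm TeV}$, and its peak lies in the LISA band (Table~\ref{tab}). Changing $\Delta V$ moves the peak frequency at fixed amplitude.

These amplitudes are estimates. The template comes from simulations that neglect cosmic expansion. We have also assumed that the latent heat promptly becomes Standard Model radiation, and that $\chi$ is depleted before it can dominate again. We do not specify the couplings responsible.

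The potential~\eqref{eq:V3} has six degenerate minima for $r>1/2$, so domain walls form, with tension $\sim f\sqrt{\Delta V}$. They collapse within a Hubble time if the minima are split by more than about $(f/\Mpl)\Delta V\sim10^{-12}\Delta V$. A generic holomorphic quintic in $\Phi$ and $\sigma$ of that size provides the splitting and is negligible near the pole.

\section{Radiative Stability and Tuning}
\label{sec:tuning}

When $V_0$ vanishes, $SO(5)$ and the shift symmetry of $\chi$ are exact, so the small values of $\epsilon$ and $g$ are technically natural. We now show that the structure used above survives loops with the cutoff $\Lambda=4\pi f$.

The cubic terms are the real part of a holomorphic polynomial, and hence harmonic. Their coefficients form a traceless symmetric tensor $\kappa_{abc}$. The only invariant potential linear in this spurion is $\kappa_{abc}n_an_bn_c$. At this order, all loops, including power divergences, only rescale $\kappa$ and leave $r$ fixed. A mass for $\Phi$ first appears at order $\kappa^2$, because $\kappa$ is charged under a common phase rotation of $\Phi$ and $\sigma$ while $|\Phi|^2$ is neutral. The factor $\kappa^2$ already supplies the mass dimension. Additional powers of $\Lambda^2/16\pi^2f^2=1$ give a threshold of order $\kappa^2/16\pi^2$, which is part of $m_\Lambda^2$. The same argument applies to $\mu_\sigma^2$.

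The large mass $M$ does not spoil this result. If $\kappa=m_0^2=0$, the theory has an exact $SO(3)$ symmetry acting on $(n_1,n_2,n_5)$ for any $M$. At $\sigma=0$ the potential is then independent of $\Phi$ to all orders. Each contribution to the $\Phi$ mass must therefore contain $\kappa^2$ or $m_0^2$. This is collective symmetry breaking between $\kappa$ and $M^2$. It leaves the logarithm in Eq.~\eqref{eq:m2}, with the power corrections shown in Eq.~\eqref{eq:b}.

Loops involving $g$ shift $m_\chi^2$ and $\mu_\sigma^2$ by about $g^2\Lambda^2/16\pi^2=g^2f^2$. The first shift is the size assumed in Eq.~\eqref{eq:sizes}, and the second is far below $\kappa^2$. The induced $|\chi|^4$ energy is a fraction $\sim(M^2/\Lambda^2)\ln(\Lambda^2/M^2)$ of $\rho_\chi$. At percolation this is below $10^{-12}$ throughout the interval~\eqref{eq:interval}, and so much less than $H/m_\chi$. The free evolution in Eq.~\eqref{eq:clock} is therefore valid.

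Only $m_\Lambda^2$ remains to be examined. Reference~\cite{NTW} measures tuning by the allowed width of a parameter divided by its one-loop coefficient, and finds $10^{-2}$. In our model the coefficient is $(1+r^2)\kappa^2/4\pi^2$, and the same ratio is
\begin{equation}
\frac{r^2}{1+r^2}\,W\simeq7.3
\end{equation}
for the benchmark. It is still $2.7$ for $\epsilon=10^{-6}$. By this measure there is no tuning. A stricter measure divides the width by the parameter itself, which includes the large logarithms in Eq.~\eqref{eq:mL}. It gives
\begin{equation}
\frac{\Delta m_\Lambda^2}{m_\Lambda^2}\simeq0.14 ,
\end{equation}
compared with $\Delta A/|A|\sim5\times10^{-4}$ in Ref.~\cite{NTW}. Both measures improve by more than two orders of magnitude.

Local sensitivities~\cite{BG} lead to the same conclusion. Equation~\eqref{eq:b} gives $\partial\ln b/\partial\ln r\simeq2$, and $m_\Lambda^2$ enters $b$ only through the power corrections. The strength itself is sensitive, with $\partial\ln\alpha/\partial\ln m_\Lambda^2=4\pi^2m_\Lambda^2/r^2\kappa^2\simeq10^2$. The signal, however, depends on it only through terms of order $1/\alpha$ and $\kappa^2/M_p^2$. At $\alpha=10^5$, for example, the sensitivity of the GW peak to $m_\Lambda^2$ is of order $10^{-2}$.

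The logarithm is essential for this gain. Suppose instead that a trigger enters the mass at tree level, so that $S=S_\infty+S_1a^{-p}$. Then $b\simeq p(S_p-S_\infty)$, and $b\leq b_0$ confines $S_\infty$ to a range of width $b_0/p$. The kination trigger of Refs.~\cite{FreeseWinkler,Casey} has this form in its cubic limit, with $p=6$. For $b_0=15.6$ the range is $2.6$ units of action. Ours is $s_4\Delta m_\Lambda^2/\kappa^2=bW/3\simeq76$ units, and $b$ is constant across it.

Finally, starting at the pole need not be a tuning of initial conditions. Add the coupling $y^2|\chi|^2|\Phi|^2$ with $y\ll g$, whose radiative correction $y^2f^2$ to the $\Phi$ mass is negligible. With $R^2=\phi^2+s^2\leq f^2$ and the $\mathcal O(\kappa^2)$ masses dropped, Eqs.~\eqref{eq:V3} and \eqref{eq:DV} give
\begin{equation}
R\,\partial_RV_0\geq\left(y^2|\chi|^2-\zeta\kappa R\right)R^2 .
\end{equation}
When $y^2|\chi|^2>\zeta\kappa f$, the two equivalent poles are thus the only minima. An earlier inflationary stage with $m_\chi\ll H_{\rm inf}\ll y|\chi|$ drives the pNGBs to one of them. Their masses later remain positive and change no faster than the rate $m_\chi\ll m$, so the fields follow their ground state adiabatically.

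In the benchmark, the inequality holds for an initial value $g|\chi|=3f$, or $|\chi|\simeq\Mpl$, with $y^2=2\times10^{-11}g^2$. The new coupling adds $3s_4y^2|\chi|^2/\kappa^2\simeq29/\alpha$ to $b$. This is below $3$ in the whole interval and below $0.3$ for $\alpha>100$. A larger $y$ reduces $W$ only logarithmically. We still assume that the pNGB sector is not reheated after that inflation, and that $\chi$ acquires a charge, for example by the Affleck-Dine mechanism~\cite{AD}.

\section{Conclusion}
\label{sec:conclusion}

We have constructed a weakly coupled, radiatively stable pNGB model with a strong and slow first-order phase transition. A cubic symmetry-breaking term makes the false vacuum shallow and the latent heat large. Collective symmetry breaking turns the redshift of a condensate into a logarithmic drift of the bounce action. The result is $\beta/H\simeq15.6\,r^2$, with $\beta_{\rm eff}/H$ between $7$ and $15$ for $0.8\leq r\leq1.2$. The allowed range of the mass parameter grows as the symmetry breaking is weakened. In our benchmark it is several hundred times wider than in Ref.~\cite{NTW}, on either measure of tuning.

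The estimated GW amplitude, $h^2\Omega_{\rm peak}\sim10^{-8}$, is set by a single ratio of couplings. Two tasks remain for a complete cosmological model. One is to embed the cold initial state in a specific model of inflation. The other is to specify the couplings that reheat the Standard Model and remove the condensate.

\end{document}
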